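\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\s{{\mathfrak s}}
\def\t{{\mathfrak t}}
\def\h{{\mathcal H}}
\def\K{{\mathsf K}}
\def\L{{\mathsf L}}
\def\HF{\widehat{HF}}
\def\CF{\widehat{CF}}
\def\HFK{\widehat{HFK}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The $\delta$-grading in the spanning tree model \\ for a branched double-cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene constructed a Heegaard Floer complex for the branched double-cover $\Sigma(K)$ whose generators are Kauffman states, and conjectured that it carries a $\delta$-grading. We prove that the $\delta$-graded Euler characteristic of his model is a knot invariant. We use this invariant to disprove the conjecture: there are knots for which it fails in every diagram. We also disprove the conjectured inequality $\dim \HFK(K) \geq \dim \HF(\Sigma(K))$.
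\end{abstract}

\maketitle

\section{Introduction.}

Let $D$ be a marked diagram of a knot $K \subset S^3$. Greene \cite{Gr} associated to $D$ a Heegaard diagram $\h_2(D)$ for the branched double-cover $\Sigma(K)$, and identified the generators of $\CF(\h_2(D))$ with the Kauffman states of $D$. He computed the $spin^c$ structure $\t(x)$ of a state $x$, and expressed its absolute grading as a sum
$$\gr(x) = \widetilde\delta(x) + \rho(x).$$
Here $\widetilde\delta$ is a constant shift of the quantity $\delta$ familiar from the spanning tree models for knot Floer and Khovanov homology, and $\rho$ is a quadratic expression involving the Goeritz form ($\S$\ref{ss grading}). The model has since been related to bordered Floer homology \cite{LOT} and used to compute unknotting numbers \cite{Lee}. In Greene's examples the differential respected both terms of the sum, which led him to the following.

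\begin{conj}[\cite{Gr}, Conjecture 8.1]\label{conj}
The differential of $\CF(\h_2(D))$ decreases $\delta$ by exactly one. After a shift, the resulting grading on $\HF(\Sigma(K))$ depends only on $K$.
\end{conj}

The purpose of this paper is to settle this conjecture. We study the Euler characteristic that the conjectured bigraded group would have. For $\s \in Spin^c(\Sigma(K))$, put
$$P_D(\s) = \sum_{\t(x) = \s} (-1)^{\widetilde\delta(x)}\, t^{\rho(x)}.$$
For an alternating diagram this is the monomial $t^{d(\Sigma(K),\s)}$. Our first result shows that the invariance predicted by Conjecture \ref{conj} does hold at this level.

\begin{thm}\label{t invariance}
Up to a bijection of the index set, the family of polynomials $\{P_D(\s)\}$ depends only on the knot $K$.
\end{thm}

Write $\|f\|$ for the sum of the absolute values of the coefficients of $f$, and define the knot invariant $\|K\| = \max_\s \|P_D(\s)\|$. If Conjecture \ref{conj} holds for even one diagram of $K$, then $\|K\| \leq \max_\s \dim \HF(\Sigma(K),\s)$. Our main result is that this inequality can fail by an arbitrarily large factor. We use $\Z/2$ coefficients for Floer homology throughout.

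\begin{thm}\label{t main}
Let $J$ be the connected sum of $k \geq 1000$ copies of the torus knot $T_{12000,12001}$, and let $K$ be its $(2,p)$-cable, where $p$ is odd and sufficiently large in terms of $k$. Then
$$\frac{\|K\|}{\max_\s \dim \HF(\Sigma(K),\s)} \; \geq \; 4 \cdot 10^{-14} \cdot \frac{1.04^k}{k} \; > \; 1.$$
Consequently, there is no marked diagram $D$ of $K$, and no choice of almost complex structure, for which the differential of $\CF(\h_2(D))$ decreases $\delta$ by exactly one.
\end{thm}

The obstruction does not involve the holomorphic disk counts. It applies to any differential on the Kauffman states that preserves $\t$, decreases $\gr$ and $\delta$ by one, and computes $\HF(\Sigma(K),\s)$ for each $\s$. In particular, it applies over $\Z$. We have not tried to minimize the size of the examples.

Greene also observed that $\dim \HFK(K) \geq \dim \HF(\Sigma(K))$ in all the examples he examined (\cite{Gr}, Section 8). Baldwin and Levine conjectured a refinement of this inequality for all links (\cite{BL}, Conjecture 1.4). Cables disprove it too, and here the examples are small.

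\begin{thm}\label{t rank}
For $g \geq 1$, let $K_g$ be the $(2,4g-1)$-cable of $T_{2,2g+1}$. Then
$$\dim \HFK(K_g) = 4g+1 \quad \text{and} \quad \dim \HF(\Sigma(K_g)) = 2g^2+4g-1.$$
\end{thm}

For the $(2,7)$-cable of $T_{2,5}$ the two dimensions are $9$ and $15$. The family also rules out every bound of the form $\dim \HF(\Sigma(K)) \leq C (\dim \HFK(K))^{\epsilon}$ with $\epsilon < 2$. To our knowledge, both conjectures were open.

\medskip

The plan of the paper is the following. In $\S$\ref{S prelim} we recall the grading formula and collect the Kauffman states into a determinant. In $\S$\ref{S invariance} we prove Theorem \ref{t invariance}. In $\S$\ref{S cables} we show that for a $2$-cable, a minor of this determinant factors into two Burau determinants of the companion. This bounds $\|K\|$ from below in terms of a two-variable polynomial $\Phi$. In $\S$\ref{S torus} we compute $\Phi$ for all torus knots. In $\S$\ref{S calc} we evaluate it at a pair of roots of unity to prove Theorem \ref{t main}, and we prove Theorem \ref{t rank}. We close with some questions in $\S$\ref{S spec}.

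\medskip

The polynomial $\Phi$ is not new. Up to orientation conventions, its definition is the coupled determinant formula that Harper and Kohli recently proved for the Links--Gould invariant (\cite{HK}; see also \cite{CHKT}). What we add is its appearance in Greene's model. Our proofs do not rely on their theorem. The computation in $\S$\ref{S torus} follows the method of Jones \cite{Jo} and Rosso--Jones \cite{RJ}, and the operators used there are modelled on the odd generators of $U_q(\mathfrak{sl}(2|1))$. Our treatment of the third Reidemeister move is a blow-down argument, as in N\'emethi's proof of the invariance of lattice cohomology \cite{Ne}.

The closest earlier work on a second grading is due to Seidel--Smith \cite{SS} and Tweedy \cite{Tw1,Tw2}. Starting from a plat presentation, they obtain an invariant filtration on a different complex for $\HF(\Sigma(K))$. We do not compare that filtration with $\delta$ here.

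\section{Preliminaries on Kauffman states.}\label{S prelim}

\subsection{The grading formula.}\label{ss grading}

Let $D \subset S^2$ be a knot diagram with a checkerboard coloring and a marked point on one edge. The two regions beside this point are {\em marked}. The white graph $W$ has a vertex for each white region and an edge for each crossing. Direct an edge $e$ arbitrarily. Of the two black corners at its crossing, one lies on the same side of the overstrand as the head of $e$. We set $\mu(e) = +1$ if this corner is to the left of $e$, and $\mu(e) = -1$ otherwise. (The opposite convention replaces $t$ by $t^{-1}$ and does not affect $\|K\|$.)

Let $L$ be the lattice of integer functions on the vertices of $W$, modulo constants. The {\em Goeritz form} on $L$ is
$$G(y) = -\sum_e \mu(e)\,(y_{\text{head}(e)} - y_{\text{tail}(e)})^2.$$
It is nondegenerate, with $|\det G| = \det K$. Let $\sigma(G)$ be its signature and $b_+$ the dimension of a maximal positive subspace. Let $Q$ be the dual form on $L^*$, the lattice of integer vectors with coordinate sum zero. We also regard $G$ as a map $L \to L^*$.

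A {\em Kauffman state} $x$ chooses a corner at each crossing so that every unmarked region is used once and the marked regions are not used. The crossings with white corners form a spanning tree $T_x$ of $W$, and $x \mapsto T_x$ is a bijection onto the spanning trees. Let $\delta(x)$ be the number of edges of $T_x$ with $\mu = -1$. Direct each edge of $W$ toward the side of the overstrand that contains the chosen corner, and let $v_x \in L^*$ record outdegree minus indegree. Put
$$\widetilde\delta(x) = \delta(x) - b_+, \qquad \rho(x) = \frac{Q(v_x) - \sigma(G)}{4}.$$
Since $2b_+ = \operatorname{rk} L + \sigma(G)$, Greene's results take the following form.

\begin{thm}[\cite{Gr}, Theorem 4.1 and $\S$4.5]\label{t greene}
The absolute grading of $x$ in $\CF(\h_2(D))$ is $\widetilde\delta(x) + \rho(x)$. The $spin^c$ structures on $\Sigma(K)$ correspond to characteristic vectors in $L^*$ modulo $2G(L)$, and $\t(x)$ is the class of $v_x$.
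\end{thm}

\begin{lem}\label{l obstruction}
If the differential of $\CF(\h_2(D))$ decreases $\delta$ by exactly one, then $\|P_D(\s)\| \leq \dim \HF(\Sigma(K),\s)$ for every $\s$.
\end{lem}

\begin{proof}
The differential also decreases $\gr$ by one, so it preserves $\rho$. The complex therefore splits according to the pair $(\t,\rho)$, and the coefficients of $P_D(\s)$ are the Euler characteristics of the summands with $\t = \s$.
\end{proof}

\subsection{A determinant.}

Introduce a variable $z_w$ for each white region, and set
$$Z_D = \sum_x (-1)^{\delta(x)} z^{v_x}.$$
By the matrix-tree theorem, $Z_D(1) = \det(-G) = (-1)^{b_+} \det K$. Hence $G$ and $\pm Z_D$ determine $P_D$: choose the sign that makes the value at $z=1$ positive, and replace each $z^v$ by $t^{(Q(v) - \sigma(G))/4}$, placed in the class of $v$.

To each crossing we attach a linear form in the regions of $D$. Suppose that the white region $w$ and the black region $f$ lie on one side of the overstrand, and $w'$, $f'$ on the other. The form is
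\begin{equation}\label{e row}
s\,(w+f) - s^{-1}(w'+f'), \qquad s = z_{w'}/z_w.
\end{equation}
It is well-defined up to sign. Let $M$ be the square matrix whose rows are these forms, with the two marked columns deleted.

\begin{lem}\label{l det}
We have $\det M = \pm Z_D$. Moreover, if the marked point is moved so that the marked white region changes from $w$ to $w'$, then $Z_D$ is multiplied by $(z_{w'}/z_w)^2$.
\end{lem}

\begin{proof}
The terms of $\det M$ correspond to Kauffman states, and the term of $x$ is $\pm z^{v_x}$. To find the signs, set $z=1$. Up to sign, the row of a directed edge $e$ becomes $\mu(e)(\text{head} - \text{tail}) + (\text{left} - \text{right})$. So the matrix is $(\mu \partial \,|\, \partial')$, where $\partial$ and $\partial'$ are reduced incidence matrices of $W$ and its dual. Since $\partial^T \partial' = 0$, we have $\det(\partial \,|\, \partial')^2 = \det(\partial^T \partial)\det(\partial'^T \partial')$, the square of the number of spanning trees. All terms of $\det(\partial \,|\, \partial')$ therefore have the same sign. The factors $\mu$ contribute $(-1)^{\delta(x)}$, which proves the first claim.

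Before any columns are deleted, the matrix has a two-dimensional kernel. One kernel vector is $1$ on white regions and $-1$ on black regions. Another is $z_w^2$ on each white region $w$ and $0$ on black regions. Up to signs, the maximal minors of the matrix are proportional to the complementary $2 \times 2$ minors of these two vectors. For a white region $w$ and any black region, that minor is $z_w^2$. This proves the second claim up to sign, and the sign is fixed by setting $z=1$.
\end{proof}

\section{Invariance.}\label{S invariance}

Two marked diagrams of the same knot are related by isotopies and Reidemeister moves that avoid the marked point. To prove Theorem \ref{t invariance}, we first show that the coloring is immaterial, and then check each move in a convenient coloring.

\subsection{Exchanging the colors.}

Choose a side of the overstrand at each crossing, and direct the edges of both $W$ and the black graph $B$ toward it. Give $\Z^{\text{crossings}}$ the form $\langle y,y'\rangle = \sum_e \mu(e) y_e y'_e$, and let $L_W$ and $L_B$ be the images of the coboundary maps of the two graphs. Each black edge is the white edge turned left or right according to $\mu$, so $L_W$ and $L_B$ are orthogonal. They are primitive and have complementary ranks, so each is the orthogonal complement of the other. Exchanging colors negates $\mu$. Thus the two Goeritz forms are $G_W = -\langle\,,\rangle|_{L_W}$ and $G_B = \langle\,,\rangle|_{L_B}$.

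For a state $x$, let $\eta_x$ have entry $\mu(e)$ or $-\mu(e)$ according as the corner at $e$ lies on the chosen side or not. In either coloring, $v_x$ is the restriction of $-\langle \eta_x, \cdot\rangle$. Decompose $\eta_x = \eta_W + \eta_B$ over $\Q$. Then $Q_W(v_x) = -\langle \eta_W,\eta_W\rangle$ and $Q_B(v_x) = \langle \eta_B,\eta_B\rangle$, so
$$Q_B(v_x) - Q_W(v_x) = \langle \eta_x,\eta_x \rangle = \sum_e \mu(e) = \sigma(G_B) - \sigma(G_W).$$
Hence $\rho$ is the same in both colorings. Two states $x,x'$ lie in the same class exactly when $(\eta_x - \eta_{x'})/2 \in L_W + L_B$, a symmetric condition. Finally, the two versions of $\delta$ differ by a constant, and $\sum_x (-1)^{\widetilde\delta(x)} > 0$ in both colorings, so the signs agree.

\subsection{The Reidemeister moves.}

The row operations below remain valid when some of the surrounding regions coincide or are marked.

For the first move, color the new monogon black. Then $W$ gains a loop and $G$ is unchanged. The column of the monogon has a single nonzero entry, equal to $\pm 1$, so $\det M$ changes at most by a sign.

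For the second move, color the new bigon $f_0$ black. Then $W$ gains two parallel edges of opposite signs, and $G$ is again unchanged. The new rows are $s(w+f_i) - s^{-1}(w'+f_0)$ for $i=1,2$. Their difference is $s(f_1 - f_2)$. Expanding along the column $f_0$ leaves, up to sign, the old determinant, in which $f_1$ and $f_2$ are identified.

For the third move, color the triangle $w_0$ white. Let $w_1,w_2,w_3$ be its neighbors in $W$, in counterclockwise order, and let $f_k$ be the black region between $w_i$ and $w_j$, where $\{i,j,k\} = \{1,2,3\}$. The three edges at $w_0$ do not all have the same sign. Reflecting a diagram negates $\mu$ and replaces $t$ by $t^{-1}$, so we may assume that their signs are $+,+,-$. The move deletes $w_0$ and creates edges $w_1w_2$, $w_2w_3$, $w_3w_1$ of signs $+,-,-$ around a black triangle $f_0$. The Goeritz forms $G$ and $G'$ before and after satisfy
\begin{equation}\label{e blowdown}
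G = G' - (y_0 - y_1 - y_2 + y_3)^2.
\end{equation}

With $s_i = z_i/z_0$, the three rows before the move are
$$s_1(w_0+f_2) - s_1^{-1}(w_1+f_3), \quad s_2(w_0+f_3) - s_2^{-1}(w_2+f_1), \quad s_3(w_0+f_2) - s_3^{-1}(w_3+f_1).$$
Clear the column $w_0$ using the first row. The pivot is $s_1$, and the other two rows become
\begin{align*}
r_2 &= s_2(f_3-f_2) - s_2^{-1}(w_2+f_1) + s_2s_1^{-2}(w_1+f_3), \\
r_3 &= s_3s_1^{-2}(w_1+f_3) - s_3^{-1}(w_3+f_1).
\end{align*}
Counting degrees in the $s_i$ shows that $z_0$ has exponent $\pm 1$ in every monomial of $Z_D$.

Now substitute $z_0 = z_1z_2/z_3$, so that $s_1 = z_3/z_2$, $s_2 = z_3/z_1$, and $s_3 = s_1s_2$. The rows after the move are
\begin{align*}
r_1' &= s_1^{-1}(w_3+f_1) - s_1(w_2+f_0), \\
r_2' &= s_2(w_1+f_2) - s_2^{-1}(w_3+f_0), \\
r_3' &= s_1s_2^{-1}(w_2+f_0) - s_2s_1^{-1}(w_1+f_3).
\end{align*}
Clear the column $f_0$ using $r_1'$. The pivot is $-s_1$, and
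$$r_2' - (s_1s_2)^{-1}r_1' = -r_2 + (s_1+s_1^{-1})\,r_3, \qquad r_3' + s_2^{-1}r_1' = -r_3.$$
So the substitution carries $Z_D$ to $\pm Z_{D'}$.

Suppose that it carries a monomial $z^v$ of $Z_D$ to $z^{v'}$. In the orthogonal splitting (\ref{e blowdown}), $v$ has components $v'$ and $v_0 = \pm 1$. Hence $Q(v) = Q'(v') - 1$, while $\sigma(G) = \sigma(G') - 1$. The splitting also shows that $v \mapsto v'$ induces a bijection on classes of characteristic vectors. Thus $P_D = P_{D'}$, and Theorem \ref{t invariance} follows. \qed

\section{Cables.}\label{S cables}

\subsection{Statement of the result.}

Let $\Gamma$ be a diagram of an oriented long knot $J$ with $c$ crossings, all positive. Label its edges $e_0,\dots,e_{2c}$ in order. At the $j$th crossing, let $o,o'$ be the incoming and outgoing edges of the overstrand, and $u,u'$ those of the understrand. Introduce unknowns $X_e$, $Y_e$ with $X_{e_0} = Y_{e_0} = 0$, parameters $A_j$, $B_j$, and the linear forms
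\begin{align}
&X_{u'} - B_jX_u, && X_{o'} - X_o - (1-B_j)X_u, \label{e X} \\
&Y_{u'} - Y_u, && Y_{o'} - A_jY_o - (1-A_j)Y_u. \label{e Y}
\end{align}
Index each form by its outgoing edge. Then (\ref{e X}) and (\ref{e Y}) give two $2c \times 2c$ matrices, with determinants $\mathcal X(B)$ and $\mathcal Y(A)$. Each determinant has degree at most one in each parameter.

Let $\E$ be the linear map that acts on a monomial, one crossing at a time, by
$$1 \mapsto 1, \qquad B_j \mapsto a, \qquad A_j \mapsto b, \qquad A_jB_j \mapsto 1.$$
Define
$$\Phi_\Gamma(a,b) = \E\big(\mathcal X(B)\,\mathcal Y(A)\big).$$
The matrices of a concatenation of long diagrams are block triangular, so $\Phi$ is multiplicative under concatenation.

\begin{prop}\label{p cable}
Let $K$ be the $(2,p)$-cable of $J$, with $p$ odd and sufficiently large. For all complex numbers $a,b$ of modulus one,
$$|(1-ab)\,\Phi_\Gamma(a,b)| \leq 4(2c+1)\,\|K\|.$$
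\end{prop}

\subsection{The diagram.}

Thicken $\Gamma$ to a band in the plane, and join its two ends by a band with $N = p-2c$ positive half twists. The boundary is a diagram $D$ of $K$. Color the segments of the band white. These are $e_0,\dots,e_{2c}$, together with the regions along the twists, which we call
$$h_0 = e_{2c},\; h_1,\; \dots,\; h_N = e_0.$$
The black regions are a small square at each crossing of $\Gamma$, the $c$ bounded faces of $\Gamma$, and the faces $f_L$, $f_R$ to the left and right of the twists. Mark $e_0$ and $f_R$.

At the $j$th crossing of $\Gamma$, draw the overstrand heading north and the understrand heading west. The four crossings of $D$ there give a cycle $o,u,o',u'$ in $W$, with consecutive signs $-,+,-,+$. Its contribution to $G$ is $-2(y_o - y_{o'})(y_u - y_{u'})$. Each twist contributes $-(y_{h_{i-1}} - y_{h_i})^2$.

Use the $p$ differences between consecutive white regions as coordinates. Then $G$ is the restriction, to the vectors with coordinate sum zero, of a unimodular form $\widehat G$ on $\Z^p$. This form is the sum of $c$ blocks $\left(\begin{smallmatrix} 0&-1\\-1&0 \end{smallmatrix}\right)$ and $N$ blocks $(-1)$, and its matrix is its own inverse. The corresponding multiplicative variables are
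$$\alpha_j = z_o/z_{o'}, \qquad \alpha_j' = z_u/z_{u'}, \qquad \xi_i = z_{h_{i-1}}/z_{h_i}.$$
Their product is $1$.

We will only meet monomials of the form
$$\omega = \prod_j \alpha_j^{2k_j} (\alpha_j')^{2k_j'} \prod_i \xi_i^{l_i}, \qquad l_i \text{ odd}.$$
Treating the variables as independent, define
$$\br{\omega} = t^{\,\mathrm{wt}(\omega)} \lambda^{\deg \omega}, \quad \mathrm{wt}(\omega) = -2\sum_j k_jk_j' - \sum_i \frac{l_i^2-1}{4}, \quad \deg \omega = \sum_j (k_j+k_j') + \sum_i \frac{l_i-1}{2},$$
and extend linearly. For a monomial in the $\alpha_j,\alpha_j'$ alone, we omit the sums over $i$.

\begin{lem}\label{l weight}
If $\omega = z^v$, then
$$\frac{Q(v)}{4} = \mathrm{wt}(\omega) + \frac{(N + 2\deg\omega)^2}{4p} - \frac N4.$$
Two such monomials lie in the same class modulo $2G(L)$ if and only if their degrees agree modulo $p$.
\end{lem}

\begin{proof}
Let $\widehat v$ be the exponent vector of $\omega$, let $\nu = N + 2\deg\omega$ be its coordinate sum, and let $\mathbf 1 = (1,\dots,1)$. Then $\widehat G^{-1}(\widehat v,\mathbf 1) = -\nu$ and $\widehat G^{-1}(\mathbf 1,\mathbf 1) = -p$. Orthogonal projection gives $Q(v) = \widehat G^{-1}(\widehat v,\widehat v) + \nu^2/p$, which is the formula.

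Two such exponent vectors lie in the same class exactly when their difference is in $2\widehat G(L) + \Z\mathbf 1$. By parity, the multiple of $\mathbf 1$ must be even. Since $\widehat G(L)$ is the lattice of vectors with coordinate sum zero, this says that the values of $\nu$ agree modulo $2p$.
\end{proof}

Now consider the Kauffman states along the twists. The regions $h_1,\dots,h_{N-1}$ must be used by twist crossings. The one remaining twist crossing uses either $h_0$ or $f_L$. In the first case the $i$th twist uses $h_{i-1}$ for all $i$. In the second case the state is determined along the twists by the position $i$ of the crossing that uses $f_L$. Therefore
\begin{equation}\label{e Z}
Z_D = \gamma\, \omega_0 + \beta \sum_{i=1}^N \omega_i, \qquad \omega_i = \xi_1 \cdots \xi_i\, \xi_{i+1}^{-1} \cdots \xi_N^{-1}.
\end{equation}
Here $\beta$ and $\gamma$ are signed sums over the choices at the other $4c$ crossings, and they do not depend on $N$. Each $4$-cycle contributes even powers of the $z_w$, so $\beta$ and $\gamma$ are Laurent polynomials in the $\alpha_j^2$ and $(\alpha_j')^2$.

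\subsection{Factoring the determinant.}

\begin{lem}\label{l factor}
We have $\br{\beta} = \pm \lambda^c\, \Phi_\Gamma(\lambda^{-1}, \lambda t^{-2})$.
\end{lem}

\begin{proof}
Up to sign, $\beta$ is the minor of $M$ whose rows are the $4c$ crossings and whose columns are $e_1,\dots,e_{2c}$, the squares, and the bounded faces. In other words, we set $e_0 = f_L = f_R = 0$.

Write $\zeta_w = z_w^{-2}$, and fix a crossing of $\Gamma$ with square $f_0$. Divide each row (\ref{e row}) by $z_wz_{w'}$, which extracts a total factor $(\zeta_o\zeta_{o'}\zeta_u\zeta_{u'})^{-1}$. The four rows become
\begin{align*}
r_1 &= \zeta_u(u+f_{SE}) - \zeta_o(o+f_0), & r_2 &= \zeta_u(u+f_{NE}) - \zeta_{o'}(o'+f_0), \\
r_3 &= \zeta_{u'}(u'+f_{SW}) - \zeta_o(o+f_0), & r_4 &= \zeta_{u'}(u'+f_{NW}) - \zeta_{o'}(o'+f_0).
\end{align*}
Put $A_j = \zeta_{o'}/\zeta_o = \alpha_j^2$ and $B_j = \zeta_u/\zeta_{u'} = (\alpha_j')^{-2}$. For an edge $e$ of $\Gamma$, set
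$$X_e = (\text{right face}) - (\text{left face}), \qquad Y_e = \zeta_e\,(e + \text{left face}).$$
Then
\begin{align*}
r_3 - r_1 &= Y_{u'} - Y_u, \\
A_jr_1 - r_2 &= Y_{o'} - A_jY_o - (1-A_j)Y_u + (\text{a combination of faces}), \\
r_4 - r_2 - r_3 + r_1 &= \zeta_{u'}\,(X_{u'} - B_jX_u).
\end{align*}
These three rows do not involve $f_0$, and $r_1$ has pivot $-\zeta_o$ in that column. The change of unknowns from $e$ to $Y_e$ contributes $\zeta_{o'}\zeta_{u'}$ for each crossing. The total scalar factor at the $j$th crossing is thus $\pm \zeta_{u'}/\zeta_u = \pm B_j^{-1}$.

What remains is block triangular. One block has determinant $\pm\mathcal Y(A)$. The other consists of the forms $X_{u'} - B_jX_u$, written in terms of the bounded faces. The two forms in (\ref{e X}) add up to $X_{o'} + X_{u'} - X_o - X_u$. These $c$ sums define a surjection $\Z^{2c} \to \Z^c$, and the bounded faces give a basis of its kernel. Hence the second block has determinant $\pm \mathcal X(B)$, and
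$$\beta = \pm \Big(\prod_j B_j^{-1}\Big)\, \mathcal X(B)\,\mathcal Y(A).$$
Finally, $\br{\cdot}$ is multiplicative over distinct crossings. It sends the products of $B_j^{-1}$ with $1$, $B_j$, $A_j$, $A_jB_j$ to $\lambda$ times $1$, $\lambda^{-1}$, $\lambda t^{-2}$, $1$, respectively. This is the rule defining $\E$.
\end{proof}

\subsection{Moving the marked point.}

We eliminate $\gamma$ by comparing two markings.

\begin{proof}[Proof of Proposition \ref{p cable}]
Write $\br{\beta} = \sum \beta_j\lambda^j$ and $\br{\gamma} = \sum \gamma_j\lambda^j$. Choose $C$ so that $\beta_j = \gamma_j = 0$ for $|j| > C$, and assume $N > 2C+1$. By (\ref{e Z}),
$$\br{Z_D} = \sum_j S_j\lambda^j, \qquad S_j = \gamma_{j+N} + \sum_{k=0}^{N-1}\beta_{j+k}.$$
Let $D'$ be the same diagram with $h_{N-1}$ and $f_R$ marked. By Lemma \ref{l det}, $Z_{D'} = \xi_N^2Z_D$. Multiplication by $\xi_N^2$ raises every degree by one. It preserves the weight of $\omega_i$ for $i<N$ and lowers the weight of $\omega_N$ by $2$. Hence
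$$\br{Z_{D'}} = \lambda\big(\br{Z_D} + (t^{-2}-1)\br{\beta}\big).$$

Fix $j$ with $|j| \leq C+1$. The $S_i$ vanish outside $-N-C \leq i \leq C$, so the only indices congruent to $j$ modulo $p$ that can contribute are $j$ and $j-p$. Also $\beta_{j-p} = 0$ and $S_j = \sum_{k \geq j}\beta_k$. By Lemma \ref{l weight}, up to signs and powers of $t$, the polynomial $P_D$ in the class of $j$ and the polynomial $P_{D'}$ in the class of $j+1$ are
$$U = S_j + t^{2c-2j}S_{j-p} \qquad \text{and} \qquad U' = S_j + (t^{-2}-1)\beta_j + t^{2c-2j-2}S_{j-p}.$$
Both have norm at most $\|K\|$, by Theorem \ref{t invariance}. Now
$$U' - t^{-2}U = (1-t^{-2})\sum_{k>j}\beta_k.$$
Subtracting these expressions for $j-1$ and $j$ gives $\|(1-t^{-2})\beta_j\| \leq 4\|K\|$ for $|j| \leq C$, and hence for all $j$.

By Lemma \ref{l factor}, at most $2c+1$ of the $\beta_j$ are nonzero. Evaluating at $\lambda = a^{-1}$ and $t^{-2} = ab$ completes the proof.
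\end{proof}

\section{Torus knots.}\label{S torus}

\subsection{Statement of the result.}

Let $m,n \geq 2$ be coprime, and let $\tau = \sigma_1\cdots\sigma_{n-1}$ in the braid group on $n$ strands. Close the first $n-1$ strands of $\tau^m$ and leave the last one open. The result is a long diagram $\Gamma_{n,m}$ of $T_{n,m}$ with $m(n-1)$ positive crossings. Put
$$r = (ab)^{-1}, \qquad \Psi(y) = \frac{1-y^{mn}}{(1-y^m)(1-y^n)}.$$

\begin{prop}\label{p torus}
For $\Gamma = \Gamma_{n,m}$,
$$\frac{1-ab}{(1-a)(1-b)}\,\Phi_\Gamma(a,b) = \Psi(a) + \Psi(b) - 1 + \sum_{j=1}^{m-1}\sum_{l=1}^{n-1} a^{nj}\,b^{ml}\,r^{jl}.$$
\end{prop}

For the trefoil this gives $1-a-b+a^2+2ab+b^2-a^2b-ab^2$, in agreement with its Links--Gould polynomial \cite{CHKT}.

\subsection{A braid group action.}

We work over $\Q(a,b)$. Let $V_f$ and $V_g$ have bases $f_1,\dots,f_n$ and $g_1,\dots,g_n$. At a crossing $\sigma_i$, the equations (\ref{e X}) and (\ref{e Y}) describe the maps
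\begin{align*}
\mathbf B&: \quad f_i \mapsto f_{i+1}, & f_{i+1} &\mapsto Bf_i + (1-B)f_{i+1}, \\
\mathbf A&: \quad g_i \mapsto Ag_{i+1}, & g_{i+1} &\mapsto g_i + (1-A)g_{i+1},
\end{align*}
which fix the other basis vectors. Let $\mathcal V = \Lambda V_f \otimes \Lambda V_g$, with the ordinary tensor product, and define
$$R_i = \E(\Lambda\mathbf B \otimes \Lambda\mathbf A).$$
This operator preserves the bidegree $(k,l)$. We write $\str$ for the trace weighted by $(-1)^{k+l}$.

For $n=2$, the maps $\Lambda\mathbf B$ and $\Lambda\mathbf A$ are triangular in bases that do not depend on $B$ and $A$. Their diagonal entries are $1,-B$ and $1,-A$. It follows that the eigenvalues of $R_i$ lie in $\{1,-a,-b\}$ for every $n$.

Let $\kappa_i$ be the diagonal operator that is $1$ on monomials containing $g_i$ and $0$ on the others. Put $\K_i = ar^{\kappa_i}$, which takes the values $a$ and $b^{-1}$. With $\iota$ denoting contraction, define
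$$E = \sum_i \iota_{f_i}, \qquad F = \sum_i (1-\K_i)\,\K_{i+1}\cdots\K_n\, f_i\wedge{}.$$
A telescoping sum gives
\begin{equation}\label{e EF}
EF + FE = 1 - a^nr^l \quad \text{in bidegree } (k,l).
\end{equation}

\begin{lem}\label{l commute}
Each $R_i$ commutes with $E$, with $F$, and with wedge product by $g_1+\cdots+g_n$.
\end{lem}

\begin{proof}
The first and last claims hold because $\mathbf B$ preserves coordinate sums and $\mathbf A$ fixes $g_1 + \cdots + g_n$.

The terms of $F$ other than the $i$th and $(i+1)$st commute with $R_i$, so we may assume $n=2$. For $l=0$ and $l=2$, the operator $R = R_1$ is a scalar multiple of $\Lambda\mathbf B$, with $B=a$ and $B=b^{-1}$ respectively. In both cases $F$ is wedge product by a multiple of the fixed vector $Bf_1+f_2$. For $l=1$ we have
\begin{align*}
Fg_1 &= a(1-b^{-1})f_1g_1 + (1-a)f_2g_1, & Fg_2 &= b^{-1}(1-a)f_1g_2 + (1-b^{-1})f_2g_2, \\
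Rg_1 &= bg_2, & Rg_2 &= g_1 + (1-b)g_2, \\
R(f_1g_1) &= bf_2g_2, & R(f_1g_2) &= f_2g_1 + (1-b)f_2g_2, \\
R(f_2g_1) &= f_1g_2 + (b-1)f_2g_2, &&
\end{align*}
and
$$R(f_2g_2) = af_1g_1 + (a-1)f_1g_2 + (1-a)f_2g_1 + (2-a-b)f_2g_2.$$
Substitution shows that $[R,F]$ vanishes on $g_1$ and $g_2$, that is, for $k=0$. By (\ref{e EF}), $[R,F]$ anticommutes with $E$. Since $E$ is injective for $k=2$, the commutator also vanishes for $k=1$. It is trivially zero for $k=2$.
\end{proof}

\begin{lem}\label{l braid}
The $R_i$ satisfy the braid relations.
\end{lem}

\begin{proof}
Distant $R_i$ commute, so we may assume $n=3$. Write $R_2R_1 = SX_0$, where $S$ relabels the indices by $1 \mapsto 3$, $2 \mapsto 1$, $3 \mapsto 2$. Since $SR_2 = R_1S$, it suffices to show that $X_0$ commutes with $R_2$.

Use the basis $f_1$, $\phi_2 = f_2-f_1$, $\phi_3 = f_3-f_1$ of $V_f$. The map $\mathbf B$ for $\sigma_2$ acts on $\phi_2,\phi_3$ as it does on $f_2,f_3$. The two maps underlying $X_0$ are
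\begin{gather*}
f_1 \mapsto f_1, \qquad \phi_2 \mapsto B_1\phi_2, \qquad \phi_3 \mapsto B_2\phi_3; \\
g_1 \mapsto A_1A_2g_1, \qquad g_2 \mapsto g_2 + (1-A_1)A_2g_1, \qquad g_3 \mapsto g_3 + (1-A_2)g_1.
\end{gather*}
Let $\L_i$ equal $a^{-1}$ on monomials containing $\phi_i$ and $b$ on the others, and let $k'$ count the factors $\phi_2,\phi_3$. The first map is diagonal, so applying $\E$ gives
$$X_0 = a^{k'}\big((\L_2\L_3)^{\kappa_1} + g_1\wedge F^*\big), \qquad F^* = (1-\L_2)\L_3\,\iota_{g_2} + (1-\L_3)\,\iota_{g_3}.$$
The matrix of $\mathbf A$ is the transpose of that of $\mathbf B$, with $A$ in place of $B$. Thus, on two strands, transposing and exchanging $f \leftrightarrow g$, $a \leftrightarrow b$ fixes $R$ and carries $F$ to $F^*$. By Lemma \ref{l commute}, $F^*$ commutes with $R_2$. So do $k'$, $\L_2\L_3$, $\kappa_1$, and wedge product by $g_1$.
\end{proof}

\subsection{The open strand.}

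Let $V_f^0 \subset V_f$ be the subspace with coordinate sum zero, and let $\overline V_g = V_g/\langle g_1+\cdots+g_n\rangle$. The braid group acts on
$$H_{k,l} = \Lambda^kV_f^0 \otimes \Lambda^l\overline V_g.$$
Let $X$ be the operator of $\tau^m$, and put $T_l = \sum_k (-1)^{k+l}\tr(X|H_{k,l})$, with $T_{-1} = T_n = 0$.

\begin{lem}\label{l open}
For $\Gamma = \Gamma_{n,m}$,
$$\frac{1-ab}{(1-a)(1-b)}\,\Phi_\Gamma = \sum_{l=0}^n \frac{T_l - T_{l-1}}{1-a^nr^l}.$$
\end{lem}

\begin{proof}
Eliminate the unknowns on edges in the interior of the braid. This expresses each of $\mathcal X$ and $\mathcal Y$ as $\det(I - \mathbf C')$, where $\mathbf C'$ is the product of the crossing matrices with its last row and column deleted. Expanding in principal minors and applying $\E$, we obtain
$$\Phi_\Gamma = \str\big(X\,\Pi\,(1-\kappa_n)\big),$$
where $\Pi$ projects onto the monomials not containing $f_n$. The operator $X\Pi$ commutes with wedge product by $g_1+\cdots+g_n$, which is an acyclic differential of odd degree. So $\str(X\Pi) = 0$, and $\str(X\Pi\kappa_n) = -\Phi_\Gamma$.

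Let $w$ act by $(1-a^nr^l)^{-1}$ in bidegree $(k,l)$, and let $Y$ be $\kappa_n$ or $1-\kappa_n$. Insert the identity $w(EF+FE) = 1$ and move $F$ around the trace. Since $F$ is odd and commutes with $X$, $Y$, and $w$,
$$\str(X\Pi Y) = \str\big(XE\,[F,\Pi]\,wY\big) = \str\big(XE\,(f_n\wedge{})\,(1-\K_n)\,wY\big).$$
The operator $E\,(f_n\wedge{})$ is a projection onto $\ker E = \Lambda V_f^0 \otimes \Lambda V_g$. The other factors preserve this subspace, so we may take the supertrace over $\ker E$. The two choices of $Y$ give
$$\Phi_\Gamma = (1-a)\str_{\ker E}\big(Xw(1-\kappa_n)\big), \qquad -\Phi_\Gamma = (1-b^{-1})\str_{\ker E}(Xw\kappa_n).$$
Therefore
$$\str_{\ker E}(Xw) = \Big(\frac1{1-a} - \frac1{1-b^{-1}}\Big)\Phi_\Gamma = \frac{1-ab}{(1-a)(1-b)}\,\Phi_\Gamma.$$
The exact sequences $0 \to \Lambda^{l-1}\overline V_g \to \Lambda^lV_g \to \Lambda^l\overline V_g \to 0$ identify the left side with the stated sum.
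\end{proof}

\subsection{The traces.}

\begin{lem}\label{l trace}
For $0 \leq k,l \leq n-1$, the quantity $(-1)^{k+l}\tr(\tau^m|H_{k,l})$ equals $a^{m(k-l)}$ if $k \geq l$, and $b^{m(l-k)}$ if $l \geq k$.
\end{lem}

\begin{proof}
We begin with $\tau$ itself. Its matrix on $V_f$ is $f_1 \mapsto f_n$, $f_{i+1} \mapsto B_if_i + (1-B_i)f_n$. Put $p_k = B_{n-1}\cdots B_{n-k}$ for $k<n$, with $p_0 = 1$ and $p_n = 0$. In the weighted directed graph of this matrix, every cycle passes through $n$. There is one cycle of each length $k$, and its weight is $p_{k-1}-p_k$. Hence
$$\det(1-s\tau) = 1 - \sum_{k=1}^n (p_{k-1}-p_k)s^k = (1-s)\sum_{k=0}^{n-1}p_ks^k,$$
and the trace on $\Lambda^kV_f^0$ is $(-1)^kp_k(B)$. On $V_g$ the matrix is $g_1 \mapsto A_1\cdots A_{n-1}g_n$, $g_{i+1} \mapsto g_i + (1-A_i)A_{i+1}\cdots A_{n-1}g_n$. Its cycles have the same weights with $A$ in place of $B$, so the trace on $\Lambda^l\overline V_g$ is $(-1)^lp_l(A)$. Applying $\E$ to the product gives the formula with $m=1$.

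For general $m$, we use the fact that $\tau^n$ is central. Over an algebraic closure of $\Q(a,b)$, it acts by a scalar on each composition factor of $H_{k,l}$. Each $\sigma_i$ has determinant $\pm a^{\epsilon}b^{\epsilon'}$ on that factor, since its eigenvalues lie in $\{1,-a,-b\}$. Taking determinants shows that every eigenvalue of $\tau$ has the form $\theta a^{\epsilon}b^{\epsilon'}$, with $\theta$ a root of unity and $\epsilon,\epsilon' \in \Q$.

The characteristic polynomial of $\tau$ has coefficients in $\Z[a,b]$. Specialize $a$, $b$, and their chosen roots to $1$. The $R_i$ then become the operators induced by transpositions, so $\theta^n = 1$. Because $m$ is prime to $n$, there is a ring homomorphism that raises the $n$th roots of unity and the chosen roots of $a$ and $b$ to their $m$th powers. It carries each eigenvalue of $\tau$ to its $m$th power. Thus $\tr(\tau^m)$ is obtained from $\tr(\tau)$ by the substitution $(a,b) \mapsto (a^m,b^m)$.
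\end{proof}

\begin{proof}[Proof of Proposition \ref{p torus}]
By Lemma \ref{l trace}, $T_l = \sum_{j=0}^{n-1-l}a^{mj} + \sum_{j=1}^l b^{mj}$ for $0 \leq l \leq n-1$. For $1 \leq l \leq n-1$, it follows that
$$T_l - T_{l-1} = b^{ml} - a^{m(n-l)} = b^{ml}\big(1 - (a^nr^l)^m\big).$$
So the $l$th term in Lemma \ref{l open} is $\sum_{j=0}^{m-1}a^{nj}b^{ml}r^{jl}$. The term $l=0$ is $\Psi(a)$, and the term $l=n$ is $b^n\Psi(b)$. The summands with $j=0$ add up to $(1-b^n)\Psi(b) - 1$. Combining these gives the formula.
\end{proof}

\section{Calculations.}\label{S calc}

\subsection{Floer homology.}\label{ss floer}

We use the following known results.

\begin{enumerate}
\item The branched double-cover of the $(2,p)$-cable of $J$ is $p$-surgery on $J \# J^r$, where $J^r$ is the reverse of $J$ \cite{AK}.
\item If $p \geq 2g(J')-1$ is odd and positive, then the groups $\HF(S^3_p(J'),\s)$ are the homologies of the subquotients $\widehat A_s = C\{\max(i,j-s)=0\}$ of $C = CFK^\infty(J')$, for $|s| < p/2$ \cite{OSknot,OSinteger}.
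\item $\dim \HFK$ is multiplicative under connected sum and unchanged by reversal \cite{OSknot}.
\item For a knot with a positive L-space surgery, such as a positive torus knot, $\dim \HFK$ is the number of nonzero terms of the Alexander polynomial \cite{OSlens}.
\end{enumerate}

In a reduced model of $CFK^\infty(J')$, each $\widehat A_s$ has exactly $\dim \HFK(J')$ generators. So if $K$ is the $(2,p)$-cable of $J$ and $p$ is large, then
\begin{equation}\label{e upper}
\dim \HF(\Sigma(K),\s) \leq \big(\dim \HFK(J)\big)^2 \quad \text{for every } \s.
\end{equation}
The Alexander polynomial of $T_{n,n+1}$ is $(1-y)\sum y^s$, summed over the semigroup generated by $n$ and $n+1$. The gaps of this semigroup form $n-1$ maximal intervals, so
$$\dim \HFK(T_{n,n+1}) = 2n-1.$$

\subsection{An evaluation.}

The double sum in Proposition \ref{p torus} is an incomplete Gauss sum. We choose $a$ and $b$ so that its stationary point lies near a corner of the range of summation.

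\begin{lem}\label{l eval}
Let $n = 12000$, $m = 12001$, and $q = 120011$. Put $r = e^{2\pi i/q}$, $a = r^{-10001}$, and $b = r^{10000}$. Then $abr=1$ and
$$|\Phi_{\Gamma_{n,m}}(a,b)| > 6\cdot 10^8 > 1.04\,(2n-1)^2.$$
\end{lem}

\begin{proof}
We have $a^n = b^m = r^{-1000}$, $a^m = r^{-11001}$, and $b^n = r^{-11000}$. Put $S(k) = 1/|\sin(\pi k/q)|$, so that $|1-r^k| = 2/S(k)$. Then
$$S(999),\, S(1000) < 38.3, \qquad S(11000),\, S(11001) < 3.53.$$
In particular $|\Psi(a)|$ and $|\Psi(b)|$ are less than $68$.

The general term of the double sum is $r^{jl - 1000j - 1000l}$. After a shift of both indices by $1000$, the sum is a root of unity times
$$\Theta = \sum_{l=-999}^{10999}\;\sum_{j=-999}^{11000} r^{jl}.$$
If $l$ ran over the full period $-999 \leq l \leq q-1000$, only $j=0$ would contribute, and the sum would be $q$. Hence
$$q - \Theta = \sum_{l=11000}^{q-1000}\big(r^{11001\,l} - r^{-999\,l}\big)\,\varphi(l), \qquad \varphi(l) = \frac1{r^l-1} = -\frac12 - \frac i2\cot\frac{\pi l}{q}.$$
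The partial sums of the first factor have modulus at most $S(11001) + S(999) < 41.9$. The cotangent is monotone on this range. So the total variation of $\varphi$, plus the modulus of its last value, is at most $S(11000)/2 + S(1000) < 40.1$. Summation by parts gives $|q - \Theta| < 1700$.

The right side of Proposition \ref{p torus} therefore has modulus greater than $q - 1700 - 137 > 118000$. Also $|1-a|\,|1-b| > 4\sin^2(10000\pi/q) > 0.2678$, and $|1-ab| < 2\pi/q$. Thus
$$|\Phi_{\Gamma_{n,m}}(a,b)| > \frac{0.2678 \cdot 118000 \cdot 120011}{2\pi} > 6\cdot 10^8.$$
Finally, $1.04 \cdot 23999^2 < 5.99 \cdot 10^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Let $\Gamma$ be the concatenation of $k$ copies of $\Gamma_{n,m}$, with $n,m,a,b$ as in Lemma \ref{l eval}. It has $c < 1.44 \cdot 10^8\,k$ crossings, all positive, and $|1-ab| > 5\cdot 10^{-5}$. By Proposition \ref{p cable} and the multiplicativity of $\Phi$, for large odd $p$ we have
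$$\|K\| \geq \frac{|1-ab|}{4(2c+1)}\,\big|\Phi_{\Gamma_{n,m}}(a,b)\big|^k \geq 4\cdot 10^{-14}\cdot\frac{1.04^k}{k}\,(2n-1)^{2k}.$$
By (\ref{e upper}), each $\HF(\Sigma(K),\s)$ has dimension at most $(2n-1)^{2k}$. This proves the first inequality. The second holds because $1.04^{1000} > 10^{17}$ and $1.04^k/k$ is increasing for $k \geq 1000$. The last assertion follows from Theorem \ref{t invariance} and Lemma \ref{l obstruction}.
\end{proof}

\subsection{Comparison with knot Floer homology.}

\begin{proof}[Proof of Theorem \ref{t rank}]
Put $J = T_{2,2g+1}$ and $p = 4g-1$. Hedden proved that if a knot $J$ has a positive L-space surgery and $p/2 \geq 2g(J)-1$, then so does its $(2,p)$-cable (\cite{He}, Theorem 1.10). Thus $\dim \HFK(K_g)$ is the number of terms of
$$\Delta_J(y^2)\,\Delta_{T_{2,p}}(y) = (1-y)\,\frac{(1+y^{4g+2})(1+y^{4g-1})}{1-y^4}.$$
The fraction is $\sum y^s$, summed over all $s \geq 0$ except
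$$1,5,\dots,8g-3; \qquad 2,6,\dots,4g-2; \qquad 3,7,\dots,4g-5.$$
Each maximal interval of omitted values contains exactly one number congruent to $1$ modulo $4$. There are $2g$ such intervals, so the polynomial has $4g+1$ terms.

On the other hand, $\Sigma(K_g)$ is $p$-surgery on $J' = J\#J$. This knot has genus $2g$, so fact (2) of $\S$\ref{ss floer} applies. It is alternating, hence thin \cite{OSalt}, and its Ozsv\'ath--Szab\'o concordance invariant is $2g$. By \cite{Pe}, Lemma 7, $CFK^\infty(J')$ is homotopy equivalent to the direct sum of the staircase complex of $T_{2,4g+1}$ and some unit squares. The staircase has $4g+1$ generators, each square has four, and $\dim \HFK(J') = (2g+1)^2$. So there are $g^2$ squares.

The staircase contributes one dimension to each $H_*(\widehat A_s)$. A square centered in Alexander grading $s_0$ contributes two dimensions for $s = s_0$ and none for other $s$, and $|s_0| \leq 2g-1 < p/2$. The total dimension is $p + 2g^2$.
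\end{proof}

\section{Speculation.}\label{S spec}

We end with three questions that this paper does not answer.

First, Theorem \ref{t main} leaves open the possibility that $\delta$ defines a filtration. Is there always a complex structure for which the differential decreases $\delta$ by {\em at least} one? If so, $P_D$ would be the Euler characteristic of the first page of a spectral sequence converging to $\HF(\Sigma(K))$. It is natural to ask whether $P_D$ also arises in this way from the anti-diagonal filtration of \cite{SS,Tw1}. Together with Theorem \ref{t main}, such an identification would disprove the degeneration conjecture stated in \cite{Tw2}.

Second, what is the smallest knot for which Conjecture \ref{conj} fails in every diagram? Our examples are large because Proposition \ref{p cable} loses a factor proportional to the crossing number, and we recover it by taking connected sums.

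Third, Theorem \ref{t rank} shows that $\dim \HF(\Sigma(K))$ can grow quadratically in $\dim \HFK(K)$. The square appears because the branched double-cover of a $2$-cable contains two copies of the exterior of the companion. Is there a constant $C$ such that $\dim \HF(\Sigma(K)) \leq C\,(\dim \HFK(K))^2$ for all knots?

\end{document}
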